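\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[theo]{Remark}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\x{{\underline{x}}}

\begin{document}

\title{A short proof of the optimality of Welschinger's lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

Welschinger proved that his lower bounds for the number of real rational curves in a real symplectic four-manifold are optimal, and found the sign of his invariants, when at most one point is real and the chosen component of the real locus is a sphere, or is the real part of the projective plane blown up in at most six conjugate points. We give a shorter proof. Once the neck is stretched, a sum of first Chern numbers shows that the part of a curve which carries its real circle is a line or a smooth conic. The rest of the limit is never determined. The proof also allows eight points to be blown up.

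\section*{Introduction}

This note gives a simpler proof of the optimality theorem of Welschinger \cite[Th\'eor\`eme 1.1]{W2}. We first recall what the theorem is about.

Let $(X,\omega,c_X)$ be a closed connected {\it real symplectic} four-manifold, so that $c_X$ is an involution with $c_X^*\omega=-\omega$, and let $L$ be a component of its fixed locus. Let $d\in H_2(X;\Z)$ satisfy $(c_X)_*d=-d$. Let $\x$ consist of $r$ points of $L$ and $r_X$ pairs of conjugate non-real points, with
\begin{equation}\label{points}
c_1(X)d=2r_X+r+1 .
\end{equation}
An almost complex structure $J$ is {\it real} if $\omega$ tames it and $c_X$ is $J$-antiholomorphic. The {\it real circle} of a real rational curve is the fixed circle of its normalization. For a generic real $J$, a finite number $R_d(\x,J)$ of real rational $J$-holomorphic curves of class $d$ contain $\x$ and have their real circle mapped to $L$. They are immersed, and their singularities are $g_d=\frac12(d^2-c_1(X)d+2)$ transverse double points lying outside $\x$. The {\it mass} $m(C)$ of such a curve is the number of its real double points with two conjugate branches. The sum $\chi^d_r(L)=\sum_C(-1)^{m(C)}$ depends neither on $\x$ nor on $J$; see \cite{W1}, and \cite{BP} for this formulation. Hence
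\begin{equation}\label{bound}
|\chi^d_r(L)|\le R_d(\x,J).
\end{equation}

To obtain equality in (\ref{bound}), Welschinger stretches the neck of $J$ around $L$ and shows that all real circles become embedded. He gets there by describing the whole limit of the curves \cite[\S\S1.1.3 and 1.3]{W2}. This takes a computation of normal Maslov indices in $T^*L$ and a bound on the double points of punctured curves drawn from their asymptotic expansions. Multiple covers, which can lower the normal index, are treated apart: by a Riemann--Hurwitz estimate on subtrees when $L$ is a sphere, and by intersecting with explicit exceptional curves when $L$ is a projective plane. Brugall\'e and Puignau \cite{BP} later recast the degeneration along a sphere as a symplectic sum and proved related sign results, again with a Riemann--Hurwitz analysis of covers. The sharpness theorem of \cite{B2} takes \cite{W2} as an input.

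We keep Welschinger's degeneration but estimate only one number, the degree of the piece of the limit which carries the real circle. For a sphere, the estimate is the sum of the inequalities (\ref{key}) below. These concern first Chern numbers and pass to multiple covers at sight. For a projective plane, the reverse Cauchy--Schwarz inequality in $H_2(X;\R)$ makes covers equally harmless. In both cases the degree is at most $r+1$, and the theorem comes down to the smoothness of lines and irreducible conics. No index is computed in $T^*L$ and no transversality is needed there. Like \cite{W2}, we rely on the general compactness theorem and index formula of symplectic field theory.

The idea of stretching the neck until the real circles are embedded is due to Welschinger. So is the count of the edges of a tree that we use for the projective plane, and the bound $r+1$ appears in \cite[\S2.2]{W2} as a consequence of his description of the limit. Working with closed curves and their Chern numbers in the two symplectic cuts is the point of view of \cite{BP}. No statement of \cite{W2} is used in the proof. Its other theorems, on tori, congruences and computations, are not discussed.

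\section{Optimality}

\subsection{Statement of the result}

\begin{theo}\label{main}
Let $X$, $L$ and $d$ be as above, with $L$ a sphere or a real projective plane. In the second case, assume that
\begin{equation}\label{hyp}
b_2^+(X)=1,\qquad c_1(X)^2>0,\qquad c_1(X)\cdot[\omega]>0 .
\end{equation}
Let $0\le r\le1$. For a general real structure $J$ with a long enough neck around $L$, every curve counted by $\chi^d_r(L)$ has an embedded real circle, and
$$\chi^d_r(L)=(-1)^{g_d}R_d(\x,J).$$
In particular these structures attain the bound (\ref{bound}), and $(-1)^{g_d}\chi^d_r(L)\ge0$.
\end{theo}

\begin{rem}
The plane blown up in $b\le8$ conjugate points satisfies (\ref{hyp}). Indeed $c_1(X)^2=9-b$. If a line has area one and the exceptional spheres have areas $a_i$, then $\sum a_i^2<1$, so that $c_1(X)\cdot[\omega]=3-\sum a_i>3-\sqrt8$. Theorem \ref{main} therefore contains \cite[Th\'eor\`eme 1.1]{W2}, where $b\le6$. It also applies to any component $\R P^2$ of a real del Pezzo surface. For earlier results on signs and sharpness on these surfaces, see \cite{B1,B2}.
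\end{rem}

\subsection{General strategy}\label{strategy}

{\bf Long necks.} Give $L$ a round metric, let $(M,\lambda)$ be its unit cotangent bundle, and identify $T^*L\setminus L$ with the symplectization $\R\times M$. Identify a closed neighbourhood $U$ of $L$, which misses the non-real points of $\x$, with a disc bundle in $T^*L$ on which $c_X(q,p)=(q,-p)$. Let $J_M$ be a real cylindrical structure on $\R\times M$: it is invariant under translations, preserves $\ker\lambda$ and maps the unit vector of $\R$ to the Reeb field. Let $J_L$ be a real structure on $T^*L$ equal to $J_M$ outside a compact set, and $J_X$ a real structure on $X\setminus L$ equal to $J_M$ on $U\setminus L$. For small $\epsilon>0$, let $J_\epsilon$ be equal to $J_X$ outside $U$, and inside $U$ to the image of $J_L$ under $(q,p)\mapsto(q,\epsilon p)$. These are the structures with a {\it long neck}, whose length is about $\log(1/\epsilon)$.

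Theorem \ref{main} is proved in the following precise form. The structures $J_M$, $J_L$ and the non-real points are arbitrary. The structure $J_X$ is generic, and then so is the real point if there is one. For every small enough $\epsilon$, the conclusion holds for all generic real $J$ in a neighbourhood of $J_\epsilon$, including $J_\epsilon$ itself when it is generic.

\medskip
{\bf Closing up the curves.} The Reeb flow is a free circle action on $M$ whose orbit space is a sphere $E$. Adding $E$ at infinity turns $T^*L$ and $X\setminus L$ into closed manifolds $Y$ and $Z$, the two symplectic cuts of $X$ \cite{Le}. If $L$ is a sphere, $Y$ is the quadric surface, $E$ is a plane section of it, and $E^2=-2$ in $Z$. If $L$ is a projective plane, $Y=\C P^2$, $E$ is a conic, and $E^2=-4$ in $Z$.

In $T^*L$, $\R\times M$ or $X\setminus L$, a {\it curve} will mean a nonconstant holomorphic map of finite Hofer energy from a sphere with finitely many punctures, possibly none. It is a branched cover of a simple curve. Each of its ends converges to a Reeb orbit run through $m\ge1$ times, where $m$ is the {\it multiplicity} of the end. A curve in $T^*L$ or $X\setminus L$ thus closes up to a sphere in $Y$ or $Z$, which meets $E$ with index $m$ at such an end. For a curve $u$ in $X\setminus L$, of class $A_u\in H_2(Z;\Z)$, we put
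$$c_1(u)=c_1(Z)A_u,\qquad k(u)=A_u\cdot E .$$
We write $v(u)$ for the number of its ends and $n(u)$ for the number of points of $\x$ in its image.

Three facts of a standard kind are checked in \S\ref{formulary}. The first compares the homology of $X$ with that of $Z$ (Lemma \ref{homology}). The second is the usual dimension count (Proposition \ref{dimension}): every simple curve in $X\setminus L$ satisfies
\begin{equation}\label{dim}
c_1(u)\ \ge\ n(u)+1+\big(k(u)-v(u)\big),
\end{equation}
and equality holds for only countably many of them. We call these curves {\it rigid}, and denote by ${\cal O}\subset E$ the countable set of the orbits of their ends. The third is that positivity of intersections and the adjunction inequality hold in $Y$ and $Z$ (Proposition \ref{adjunction}).

\medskip
{\bf The limit.} Let $\epsilon_i\to0$, and let $u_i$ be stable $J_{\epsilon_i}$-holomorphic maps of genus zero and class $d$ whose images contain $\x$. By the compactness theorem \cite[\S10]{BEHWZ}, a subsequence converges to a {\it building}. This is a finite tree whose vertices are curves or constant spheres. They lie in the top level $X\setminus L$, in intermediate levels $\R\times M$, or in the bottom level $T^*L$. An edge is either a node within one level, or a pair of ends in consecutive levels with the same orbit and multiplicity. Every end belongs to one edge, and every constant sphere carries at least three nodes. The building contains $\x$ and glues to a cycle of class $d$. After rescaling, the convergence is smooth away from nodes and punctures.

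The curves of the top level are called {\it outer}. Deleting the top level from the tree leaves connected components, the {\it inner pieces}. The {\it degree} of an inner piece is the total multiplicity of the ends which attach it to outer curves, divided by two if $L$ is a projective plane. It is an integer, because the corresponding geodesics add up to zero in $H_1(L;\Z)$. It is positive, because $\omega$ is exact on $U$ and so the top level is not empty. The degree of a curve in $T^*L$ is defined from its ends in the same way. It is a positive integer too, the usual degree of its class in $Y$.

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{degree}
Every inner piece $P$ has degree at most $r+1$. In case of equality, all the orbits along which $P$ is attached belong to ${\cal O}$.
\end{prop}

{\bf Proof:}

{\it Suppose that $L$ is a sphere.} If a simple curve $u$ in $X\setminus L$ has an end of multiplicity $m$, then $k(u)-v(u)\ge m-1$, and (\ref{dim}) gives
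\begin{equation}\label{key}
c_1(u)\ge n(u)+m .
\end{equation}
Passing to an $l$-fold cover multiplies $c_1$ by $l$, multiplies $m$ by at most $l$ and does not change $n$. So (\ref{key}) holds for every end of every outer curve, and it is strict unless the underlying simple curve is rigid. Likewise $c_1(u)\ge n(u)$ for all outer curves. As the building is a tree, the ends which attach $P$ belong to distinct outer curves. Summing over all outer curves, we get from (\ref{points}) and Lemma \ref{homology}
$$2r_X+r+1=\sum c_1(u)\ \ge\ \sum n(u)+\deg P\ \ge\ 2r_X+\deg P .$$
Both assertions follow.

\smallskip
{\it Suppose that $L$ is a projective plane.} We claim that $c_1(u)\ge k(u)$ for every simple curve $u$ in $X\setminus L$. Since $c_1(u)\ge1$ by (\ref{dim}), we may assume that $k=k(u)\ge2$. By adjunction, $A_u^2\ge c_1(u)-2\ge-1$. The class $a=A_u+\frac k4E\in H_2(X;\Q)$ of Lemma \ref{homology} therefore satisfies
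$$a^2=A_u^2+\frac{k^2}4\ge\frac{k^2}4-1\ge0,\qquad \omega(a)>0 .$$
By (\ref{hyp}), the intersection form of $X$ is Lorentzian, $c_1(X)$ lies in the open positive cone which contains $[\omega]$, and $a$ is a nonzero vector of its closure. Thus $c_1(X)a>0$, and the reverse Cauchy--Schwarz inequality gives $(c_1(X)a)^2\ge c_1(X)^2\,a^2\ge\frac{k^2}4-1$. Using the first inequality if $k=2$ and the second if $k\ge3$, we find
$$c_1(u)-\frac k2=c_1(X)a>\frac k2-1 ,$$
which proves the claim.

Now write (\ref{dim}) as $n(u)\le\big(c_1(u)-k(u)\big)+v(u)-1$. By the claim, passing to a cover cannot decrease the right-hand side. So this inequality holds for all outer curves, and it is strict unless the underlying simple curve is rigid. Let $P_1,\dots,P_j$ be the inner pieces. Since $\sum k(u)=2\sum\deg P_i$, Lemma \ref{homology} gives $\sum(c_1(u)-k(u))=c_1(X)d-\sum\deg P_i$. The outer curves and the inner pieces are the vertices of a forest with $\sum v(u)$ edges, so that $\sum(v(u)-1)\le j-1$. Summing, we obtain $2r_X\le c_1(X)d-\sum\deg P_i+j-1$, that is,
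$$\sum_{i=1}^j(\deg P_i-1)\le r .$$
All terms are nonnegative, so $\deg P\le r+1$. In case of equality, none of the inequalities we summed is strict. $\square$

\medskip
{\bf Lines and conics.} A simple curve of degree one or two in $T^*L$ is embedded, by Proposition \ref{adjunction}. Indeed, for its class $A$, the number $A^2-c_1(Y)A+2$ vanishes in $\C P^2$. In the quadric it equals $2(\alpha-1)(\beta-1)$, where $(\alpha,\beta)$ is the bidegree, and this is at most zero when $\alpha+\beta\in\{1,2\}$.

Call a curve of degree one a {\it line}; it is necessarily simple. A line is determined by its class $A$ and the orbits of its ends. Otherwise Proposition \ref{adjunction} would give $A^2\ge A\cdot E$, which reads $1\ge2$ in $\C P^2$ and $2\alpha(1-\alpha)\ge1$ in the quadric. So only countably many lines have all their ends in ${\cal O}$. Each of them meets $L$ in a compact set of measure zero, as a complex line is never Lagrangian. {\it When $r=1$, we choose the real point of $\x$ outside these lines.} Moving this point amounts to moving $J_L$ by an equivariant symplectomorphism with compact support, so the choice can also be read as a general position condition on $J_L$.

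\begin{prop}\label{embedded}
Let $r\le1$ and let $\epsilon$ be small enough. Let $u$ be a stable $J_\epsilon$-holomorphic map of genus zero and class $d$ through $\x$, and let $\Gamma\subset u^{-1}(L)$ be a compact connected set whose image contains $\x\cap L$. Then $\Gamma$ has a neighbourhood without nodes on which $u$ is an embedding.
\end{prop}

{\bf Proof:}

Otherwise there are counterexamples $(u_i,\Gamma_i)$ with $\epsilon_i\to0$ which converge to a building. The sets $\Gamma_i$ are connected and mapped to $L$. After passing to a subsequence, they therefore accumulate on a compact subset of one connected component $C$ of the bottom level, and $C$ passes through $\x\cap L$. Let $P$ be the inner piece which contains $C$.

By Stokes' formula for $d\lambda$, the positive ends of a curve in $\R\times M$ have at least the total multiplicity of its negative ends, with equality only if the curve lies in the cylinder over one orbit. Hence
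$$\deg C\le\deg P\le r+1\le2,$$
and if $\deg C=\deg P$, the orbits of the ends of $C$ are among those which attach $P$.

The tree $C$ has at most two nonconstant vertices, so by stability it has no constant one. If it is not a single simple curve, it consists of two lines or of a double cover of a line. Then $r=1$ and $\deg C=\deg P=2$. By Proposition \ref{degree}, these lines have all their ends in ${\cal O}$. One of them contains the real point, against our choice.

So $C$ is a simple curve of degree at most two, and it is embedded. The rescaled maps $u_i$ converge smoothly to $C$ on compact sets. For large $i$ they are thus embeddings near $\Gamma_i$, a contradiction. $\square$

\medskip
{\bf End of the proof of Theorem \ref{main}:}

Fix $\epsilon$ as in Proposition \ref{embedded}. Its conclusion persists for all $J$ close to $J_\epsilon$. Indeed, by Gromov's compactness theorem, counterexamples for $J_i\to J_\epsilon$ would have a subsequence converging to a pair $(u,\Gamma)$ for $J_\epsilon$. Near $\Gamma$ the convergence would be smooth and the limit an embedding, which is absurd.

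Take such a $J$, real and generic, and let $\Gamma$ be the real circle of a curve $C$ counted by $\chi^d_r(L)$. It is embedded, so every real double point of $C$ has two conjugate branches. The non-real double points come in pairs, whence $m(C)\equiv g_d \pmod 2$. All $R_d(\x,J)$ curves are thus counted with the sign $(-1)^{g_d}$. $\square$

\subsection{Formulary}\label{formulary}

It remains to check the three facts announced in \S\ref{strategy}. Since $M$ is a rational homology sphere, $H=H_2(X\setminus L;\Q)$ is a common summand in the orthogonal decompositions
$$H_2(X;\Q)=H\oplus H_2(L;\Q),\qquad H_2(Z;\Q)=H\oplus\Q E .$$

\begin{lemma}\label{homology}
Let $u$ be a curve in $X\setminus L$ and let $a_u=A_u-\frac{k(u)}{E^2}E$ be the component of $A_u$ in $H$. Then $\omega(a_u)>0$. The number $c_1(X)a_u$ equals $c_1(u)$ if $L$ is a sphere and $c_1(u)-\frac12k(u)$ if $L$ is a projective plane. Its sum over the outer curves of a building is $c_1(X)d$.
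\end{lemma}

{\bf Proof:}

Under the isomorphism $H\cong H_2(X,L;\Q)$, the class $a_u$ is that of $u$ seen as a surface with boundary on $L$. So $\omega(a_u)=\int u^*\omega>0$, and $d-\sum a_u$ lies in $H_2(L;\Q)$, where $c_1(X)$ vanishes. Finally $c_1(X)$ and $c_1(Z)$ agree on $H$, and $c_1(Z)E=E^2+2$. $\square$

\begin{prop}\label{dimension}
For generic $J_X$, every simple curve in $X\setminus L$ satisfies (\ref{dim}), and only countably many give equality.
\end{prop}

{\bf Proof:}

We use the Morse--Bott index formula, see \cite{Bo} or \cite[(1.1) and Theorem 0]{We}. Near a regular simple curve of genus zero with $v$ unconstrained ends, the moduli space is a manifold of dimension $v-2+2c_1^\Phi+\mu^\Phi$. Here $\Phi$ trivializes $\ker\lambda$ along the orbits, $c_1^\Phi$ is the relative Chern number, and $\mu^\Phi$ is the sum of the Conley--Zehnder terms of the ends. Take for $\Phi$ the pullback of a frame of $TE$. The linearized Reeb flow is then the identity, so each end contributes $\frac12\dim E=1$ to $\mu^\Phi$. The unit vector of $\R$ is the radial field of the normal bundle of $E$, so $c_1^\Phi=c_1(u)-k(u)$. After imposing $n$ points of $\x$, the expected dimension is
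$$2\big(c_1(u)-k(u)+v(u)-1-n\big).$$

By the maximum principle every curve leaves $U$, so a simple curve has an open set of injective points where $J_X$ may be perturbed. If its image is not invariant under $c_X$, some of these points lie off the conjugate curve. The reality of $J_X$ is then no restriction, and the Sard--Smale argument \cite[Chapter 3]{MS} shows that for generic $J_X$ such curves form a manifold of the above dimension. If the image is invariant, the curve is equivariant for an antiholomorphic involution of its domain. The same argument applied to invariant sections, as in \cite[\S1]{W1}, gives a manifold of half that dimension. There are countably many of these manifolds. They are empty in negative dimension and countable in dimension zero. $\square$

\begin{prop}\label{adjunction}
Let $u$ be a simple curve in $T^*L$ or $X\setminus L$, of class $A$ in $Y$ or $Z$. Then $A^2-c_1A+2\ge0$, with equality only if $u$ is embedded. If $u'$ is a simple curve of class $A'$ with another image, whose ends have the same orbits and multiplicities as those of $u$, then $A\cdot A'\ge A\cdot E$.
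\end{prop}

When $J_M$ is invariant under the Reeb flow, it extends smoothly across $E$, and this is the classical statement for closed curves \cite[Appendix E]{MS}. That case is enough for the optimality of (\ref{bound}) and for the sign. The proof below serves only to include all other necks.

\medskip
{\bf Proof:}

Away from $E$, the local results of \cite[Appendix E]{MS} apply. Intersections of distinct branches are isolated and have positive index, and each critical point produces positive double points when the curve is perturbed into an immersion. We have to study the ends.

Near an orbit, take coordinates $(s,\theta,y)$ on $\R\times M$. Here $y\in\C$ is a positive chart of $E$ centred at the orbit, $\theta\in\R/2\pi\Z$ runs along the orbits, and $J_M\partial_s=\partial_\theta$. Then $w=e^{\mp(s+i\theta)}$ and $y$ are coordinates on $Y$ or $Z$, in which $E=\{w=0\}$. An end of multiplicity $m$ is the graph of an $m$-valued function $y=\phi(s,\theta)$, which decays exponentially together with its derivatives \cite{HWZ,Bo}. As the cylinders $y=\text{const}$ are holomorphic, the equation of such a graph has the form
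$$\phi_\theta=F(\theta,\phi,\phi_s),\qquad F(\theta,y,p)=j(\theta,y)p+O(|p|^2),$$
where $F$ is smooth and $j$ is the complex structure of $\ker\lambda$. The difference $\psi$ of two sheets therefore satisfies $\psi_\theta=(j(\theta,0)+o(1))\psi_s+O(e^{-\delta|s|})\psi$ for some $\delta>0$. Put $w=z^N$, where $N$ is a common multiple of the multiplicities concerned. Then $\psi$ is a continuous $W^{1,2}$ function of $z$ which vanishes at $0$, and near $0$
$$|\psi_{\bar z}|\le\kappa|\psi_z|+h|\psi|,\qquad \kappa<1,\quad h=O(|z|^{N\delta-1})\in L^q\ \text{ for some } q>2 .$$
By the similarity principle \cite{BN,Boj}, any such function has the form $e^\sigma(f\circ\tau)$, with $\sigma$ continuous, $f$ holomorphic and $\tau$ an orientation-preserving homeomorphism. Our curves being simple and distinct, $\psi\not\equiv0$. So its zero at the origin is isolated, of index at least one.

The local intersection number of two ends is $1/N$ times the sum of these indices over all pairs of sheets. It is positive, and it is at least $m$ if both ends have multiplicity $m$, as one sees with $N=m$. This proves the second assertion.

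For the first, write an end as $z\mapsto(z^m,\phi(z))$. On a small disc, replace $\phi$ by a smooth function equal to $z$ near $0$. This gives an immersion whose tangent planes are still homotopic to complex lines, since the first coordinate is unchanged. The algebraic number of its double points is
$$\frac12\sum_{\zeta^m=1,\ \zeta\ne1}\Big(\operatorname{ind}_0\big(\phi(z)-\phi(\zeta z)\big)-1\Big)\ \ge\ 0 .$$
After perturbing the critical points as well, we have an immersed sphere of class $A$ whose normal bundle has degree $c_1A-2$. So $A^2-c_1A+2$ is twice the algebraic number of its double points. All local contributions to this number are nonnegative, and those of the singular points of $u$ are positive. $\square$

\end{document}
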